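\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimUB}{\overline{\dim}_{\mathrm B}}
\newcommand{\Hs}{\mathcal H^s}
\newcommand{\Cant}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\pv}{\mathbf p}
\newcommand{\vv}{\mathbf v}
\newcommand{\xv}{\mathbf x}
\newcommand{\zv}{\mathbf z}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}

\setlist[enumerate]{label=(\arabic*), ref=(\arabic*)}

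\title{Lipschitz images of the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the compact metric spaces that are Lipschitz images of the middle third Cantor set, answering a question of Balka and Keleti. The criterion is an explicit integer recursion on finite subsets. It works for every homogeneous dust-like self-similar set, and it gives the best Lipschitz constant up to a constant factor. For dust-like sets with commensurable ratios, we also determine the Lipschitz images among the self-similar sets with the open set condition, and we find a sharp size threshold that depends on the algebraic degree of the measure root.
\end{abstract}

\maketitle

\section{Introduction}

Every nonempty compact metric space is a continuous image of the middle third Cantor set $\Cant$. Balka and Keleti \cite{BK} asked which compact metric spaces are Lipschitz images of $\Cant$.

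The question makes sense for any self-similar set $X=\bigcup_j\varphi_j(X)$, where $\Phi=\{\varphi_j\}$ is an iterated function system (IFS) of at least two contracting similarities of $\R^d$. We call $X$ \emph{dust-like} if this union is disjoint, and \emph{homogeneous} if the set $R(\Phi)$ of similarity ratios has a single element. A finite set of ratios is \emph{commensurable} if its elements are integer powers of one number. A Lipschitz image of a dust-like set $X$ has upper box dimension at most $\dimH X$, and below this critical value there is no obstruction:

\begin{Thm}[{\cite[Corollary 1.7]{BK}}]\label{BK}
If $X$ is a dust-like self-similar set, then every nonempty compact metric space $Y$ with $\dimUB Y<\dimH X$ is a Lipschitz image of $X$.
\end{Thm}

At the critical dimension, the work so far has concentrated on targets that are themselves dust-like self-similar sets. Balka and Keleti \cite[Theorem 1.17]{BK} treated homogeneous $X$, and Ruan and Xiao treated homogeneous $Y$ (see \cite[Theorem 1.2]{G}). G\'asp\'ar then proved the following:

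\begin{Thm}[{\cite[Theorem 1.4]{G}}]\label{G}
Suppose that the IFSs $\Phi$ and $\Psi$ generate dust-like sets $X$ and $Y$ of the same positive dimension, and that one of $R(\Phi)$, $R(\Psi)$ is commensurable. Then $Y$ is a Lipschitz image of $X$ if and only if $R(\Phi)\cup R(\Psi)$ is commensurable.
\end{Thm}

We answer the question of Balka and Keleti with no assumption on the target. All metric spaces below are nonempty, and $B(y,\rho)$ is the closed ball. Two points lie in the same \emph{$\rho$-component} of a metric space if they can be joined by a finite chain in that space with steps of length at most $\rho$. A compact space $Y$ has a finite number $\kappa(Y,\rho)$ of $\rho$-components, and they are clopen.

\begin{Def}\label{weight}
Fix an integer $b\ge2$ and $r\in(0,1)$. Let $S$ be a finite metric space with $\diam S\le 1$. For $n\ge0$ and an $r^n$-component $K$ of $S$, set $w_n(K)=1$ if $K$ is a single point. Otherwise, set
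\begin{equation}\label{recursion}
w_n(K)=\Big\lceil \frac1b\sum_{K'}w_{n+1}(K')\Big\rceil,
\end{equation}
where $K'$ runs over the $r^{n+1}$-components contained in $K$. The \emph{weight} of $S$ is $w(S)=w_0(S)$.
\end{Def}

Note that \eqref{recursion} holds for single points too. We call a finite Borel measure $\mu$ on $Y$ \emph{lower $s$-regular} if $\mu(B(y,\rho))\ge\rho^s$ for all $y\in Y$ and $0<\rho\le1$. We can now state the characterization.

\begin{Thm}\label{main}
Let $X$ be a dust-like self-similar set generated by $b$ similarities of ratio $r$, and let $s=\dimH X$. For a compact metric space $Y$, scaled so that $\diam Y=1$, the following are equivalent:
\begin{enumerate}
\item\label{m.surj} $Y$ is a Lipschitz image of $X$.
\item\label{m.weight} $W(Y):=\sup\{w(S): S\subseteq Y\text{ finite}\}<\infty$.
\item\label{m.measure} $Y$ carries a lower $s$-regular measure $\mu$ such that $\mu(K)\in b^{-n}\Z$ for every $n\ge0$ and every $r^n$-component $K$ of $Y$.
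\end{enumerate}
If $s<1$, then they are also equivalent to:
\begin{enumerate}[resume]
\item\label{m.seq} $w(S_j)$ is bounded for some sequence of finite sets $S_j\subseteq Y$ converging to $Y$ in the Hausdorff metric.
\end{enumerate}
The least Lipschitz constant of a surjection $X\to Y$ is comparable to $W(Y)^{1/s}$, with constants depending only on $X$.
\end{Thm}

Thus, to see whether $Y$ is a Lipschitz image of $\Cant$, one takes any dense sequence in $Y$, evaluates \eqref{recursion} with $b=2$ and $r=1/3$ on its initial segments, and checks whether the results are bounded. The rounding in \eqref{recursion} is essential, as the next example shows.

\begin{Example}
Let $Y$ consist of $\Cant$ and the midpoints of some of its gaps, with at least one midpoint chosen in every interval of the construction of $\Cant$. The lengths of the chosen gaps may tend to zero as fast as we like. If they do so fast enough, then $Y$ carries a lower $s$-regular measure. Nevertheless, $Y$ is never a Lipschitz image of $\Cant$.

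Indeed, suppose that $\mu$ is as in \ref{m.measure}. If $J$ is a construction interval of length $3^{1-n}$, then $Y\cap J$ is a $3^{-n}$-component, so $a(J)=2^n\mu(Y\cap J)$ is a positive integer. The two subintervals of $J$ satisfy $a(J_0)+a(J_1)\le2a(J)$, with strict inequality if the midpoint of $J$ is in $Y$. If $J$ minimizes $a$, then equality holds for $J$ and for all construction intervals inside it. Hence $J$ contains no chosen midpoint, a contradiction.
\end{Example}

When $Y$ has few components, no arithmetic condition is needed, and homogeneity can be weakened to commensurability.

\begin{Thm}\label{few}
Let $X$ be a dust-like self-similar set of dimension $s$ with commensurable ratios. If a compact metric space $Y$ carries a lower $s$-regular measure and $\int_0^1\kappa(Y,\rho)\rho^{s-1}\,d\rho<\infty$, then $Y$ is a Lipschitz image of $X$.
\end{Thm}

This applies, for instance, to every compact connected Ahlfors $s$-regular space. It also has a consequence for self-similar sets with arbitrary overlaps. Under the open set condition, this consequence already follows from the H\"older parametrization theorem of Remes (see \cite{BV}).

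\begin{Cor}\label{connected}
If $X$ is as in Theorem~\ref{few}, then every connected self-similar set $Y$ with $\dimH Y\le s$ is a Lipschitz image of $X$.
\end{Cor}

For commensurable $R(\Phi)$, we can now extend Theorem~\ref{G} to all targets with the open set condition. A second, topological alternative appears.

\begin{Thm}\label{osc}
Let $X$ be a dust-like self-similar set generated by $\Phi$, with $R(\Phi)$ commensurable. Let $Y$ be generated by an IFS $\Psi$ satisfying the open set condition, and assume that $\dimH X=\dimH Y=s$. Then $Y$ is a Lipschitz image of $X$ if and only if at least one of the following holds:
\begin{enumerate}
\item\label{o.comm} $R(\Phi)\cup R(\Psi)$ is commensurable.
\item\label{o.conn} $\Hs$-almost every point of $Y$ lies in a connected component with more than one point.
\end{enumerate}
\end{Thm}

For example, let $K$ be generated by $x\mapsto x/2$ and $x\mapsto(x+2)/3$. Then $K$ is not a Lipschitz image of any dust-like set of dimension $\dimH K$ with commensurable ratios. The self-similar set $K\times[0,1]$ also has ratios $1/2$ and $1/3$, but it is a Lipschitz image of every such set of dimension $1+\dimH K$.

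Our last result measures how far below the critical size a space must be for the conclusion of Theorem~\ref{BK} to hold. Write commensurable ratios as $r^{k_j}$, with positive integers $k_j$ whose greatest common divisor is $1$. The \emph{measure root} $p=r^s$ satisfies $\sum_jp^{k_j}=1$, so it is algebraic.

\begin{Thm}\label{degree}
Let $X$ be a dust-like self-similar set of dimension $s$ with commensurable ratios, and let $D$ be the degree of its measure root over $\Q$. For $\alpha\in\R$, the following are equivalent:
\begin{enumerate}
\item\label{d.all} A compact metric space $Y$ is a Lipschitz image of $X$ whenever there are a finite Borel measure $\mu$ and $\rho_0>0$ with $\mu(B(y,\rho))\ge\rho^s\log^\alpha(1/\rho)$ for all $y\in Y$ and $0<\rho\le\rho_0$.
\item\label{d.alpha} $\alpha>1/D$.
\end{enumerate}
\end{Thm}

The threshold is $1$ for $\Cant$, and it is $1/2$ for the dust-like set with ratios $1/2$ and $1/4$. We do not have a criterion like Theorem~\ref{main} for general inhomogeneous $X$, and we do not know whether Theorem~\ref{few} remains true without commensurability.

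Section~\ref{sec:cells} fixes notation. In Section~\ref{sec:surj} we build surjections from measures, and in Section~\ref{sec:measure} we build a measure from a bound on the weights. Together these prove Theorems~\ref{main} and~\ref{few}. Section~\ref{sec:targets} treats self-similar targets, and Section~\ref{sec:degree} contains the proof of Theorem~\ref{degree}.

\section{Cells}\label{sec:cells}

Throughout the paper, $X$ is a dust-like self-similar set with ratios $r^{k_j}$ as above, $p=r^s$, and $\ell=\max_jk_j$. For a word $\omega$, we write $\varphi_\omega$ for the corresponding composition. Let $\nu$ be the natural probability measure on $X$, which gives measure $p^m$ to $\varphi_\omega(X)$ if $\varphi_\omega$ has ratio $r^m$.

The \emph{level $n$ cells} are the sets $\varphi_\omega(X)$ such that $\omega$ has ratio at most $r^n$ and no proper prefix of $\omega$ does. They partition $X$, their diameters are at most $r^n\diam X$, and their mutual distances are at least $\delta r^n$ for a constant $\delta>0$. A level $n$ cell has \emph{type} $i\in\{0,\dots,\ell-1\}$ if its ratio is $r^{n+i}$. A set that is a cell at several levels is regarded as a different cell at each of them.

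Let $A_{ij}$ be the number of level $n+1$ cells of type $j$ in a level $n$ cell of type $i$. A cell of type $i\ge1$ contains one such cell, of type $i-1$. A cell of type $0$ contains one of type $k_j-1$ for each map $\varphi_j$. The graph of $A$ is therefore strongly connected and has cycles of lengths $k_j$, so some power of $A$ has positive entries. Additivity of $\nu$ gives
\[
pA\pv=\pv,\qquad\text{where }\pv=(1,p,\dots,p^{\ell-1})^\top.
\]
By the Perron--Frobenius theorem, the number of level $n$ cells of each type tends to infinity, and there are positive numbers $q_i$ with
\begin{equation}\label{left}
p\sum_iq_iA_{ij}=q_j\quad\text{for all }j,\qquad \min_iq_i=1.
\end{equation}
In the homogeneous case, $\ell=1$, $p=1/b$ and $q_0=1$.

Let $\V$ be the set of linear combinations of $1,p,\dots,p^{\ell-1}$ with nonnegative integer coefficients. It has finitely many elements in each bounded interval, and $\V\subseteq p\V$.

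\begin{Lemma}\label{values}
If $f\colon X\to Y$ is a Lipschitz surjection, then the following holds for all large $k$. Whenever $n\ge0$, $\emptyset\ne I\subseteq Y$ and $d(I,Y\setminus I)\ge r^n$, we have $\nu(f^{-1}(I))\in p^{n+k}\V\setminus\{0\}$.
\end{Lemma}
\begin{proof}
For large $k$, the image of every level $n+k$ cell has diameter less than $r^n$. So $f^{-1}(I)$ is a nonempty union of such cells.
\end{proof}

The next lemma turns labelled cells into a surjection.

\begin{Lemma}\label{labels}
Let $Y$ be compact with $\diam Y\le1$. Fix integers $n_0\ge0$ and $l\ge1$, and say that the level $n_0+ln$ cells form generation $n$. Suppose that some cells of each generation are labelled by points of $Y$ so that:
\begin{enumerate}
\item every labelled cell of generation $n+1$ lies in a labelled cell of generation $n$, and the two labels are at distance at most $Cr^{ln}$;
\item every point of $Y$ is within $Cr^{ln}$ of a label of generation $n$.
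\end{enumerate}
Then there is a surjection $X\to Y$ with Lipschitz constant at most $C'r^{-n_0}$, where $C'$ depends only on $X$, $l$ and $C$.
\end{Lemma}
\begin{proof}
The labels of the cells containing $x\in X$ form a finite sequence or a Cauchy sequence. Let $f(x)$ be its last term or its limit, and let $f(x)$ be a fixed point of $Y$ if the sequence is empty. Then $f$ is constant on each unlabelled cell of generation $n$, and it maps each labelled one into the ball of radius $Cr^{ln}/(1-r^l)$ around its label. Distinct cells of generation $n$ are at least $\delta r^{n_0+ln}$ apart. Applying these facts at the first generation that separates two given points and at the previous generation, if there is one, we get the Lipschitz bound. The image of $f$ is compact and dense, so it is $Y$.
\end{proof}

\section{From measures to surjections}\label{sec:surj}

At each scale we cut the measure into pieces of equal mass and small diameter. The cuts at different scales need not be compatible, since Hall's marriage theorem can be used to fit them together. A similar use of Hall's theorem is familiar from the theory of uniformly spread sets \cite{L}.

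\begin{Lemma}\label{cut}
Let $\mu$ be a finite Borel measure on a compact metric space $Y$, and let $a,\rho>0$. Assume that every ball of radius $\rho$ has measure at least $a$, and that the measure of every $\rho$-component is in $a\Z$. Then $\mu$ is a finite sum of measures of mass $a$ whose supports have diameter at most $19\rho$.
\end{Lemma}
\begin{proof}
Take a maximal set $N\subseteq Y$ with mutual distances greater than $2\rho$, and a Borel partition $\{Q_v\}_{v\in N}$ of $Y$ with $B(v,\rho)\subseteq Q_v\subseteq B(v,2\rho)$. Join $v,v'\in N$ by an edge if $d(v,v')\le5\rho$. We treat each connected component of this graph separately. The union of the corresponding sets $Q_v$ is a union of $\rho$-components, so its measure is $ma$ for an integer $m$.

By a theorem of Sekanina \cite{Se}, the vertices of a finite connected graph can be ordered so that consecutive ones have graph distance at most $3$. In this order, divide $[0,ma)$ into half-open intervals $I_v$ of length $\mu(Q_v)\ge a$. Each interval $J=[ja,(j+1)a)$, $0\le j<m$, meets at most two of them, and these are consecutive. The measures
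\[
\sum_v\frac{|J\cap I_v|}{|I_v|}\,\mu|_{Q_v}
\]
have mass $a$, and their supports have diameter at most $2\rho+15\rho+2\rho$.
\end{proof}

\begin{Prop}\label{construct}
Let $Y$ be compact with $\diam Y\le1$, and set $a_{n,i}=p^n/q_i$. Suppose that finite Borel measures $\mu_{n,i}$ $(n\ge0,\ 0\le i<\ell)$ on $Y$ have the following properties:
\begin{enumerate}
\item $\mu_{n+1,j}\le\mu_{n,i}$ for all $n,i,j$;
\item $\mu_{n,i}(B(y,r^n))\ge a_{n,i}$ for all $y\in Y$;
\item $\mu_{n,i}(K)\in a_{n,i}\Z$ for every $r^n$-component $K$.
\end{enumerate}
Let $n_0$ be such that there are at least $q_i\mu_{0,i}(Y)$ level $n_0$ cells of each type $i$. Then there is a surjection $X\to Y$ with Lipschitz constant at most $C_Xr^{-n_0}$.
\end{Prop}
\begin{proof}
Decompose $\mu_{n,i}$ by Lemma~\ref{cut} with $a=a_{n,i}$ and $\rho=r^n$, and call the summands the $(n,i)$-pieces. By induction on $n$, we assign distinct level $n_0+n$ cells of type $i$ to the $(n,i)$-pieces. For $n=0$ we do this arbitrarily.

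Assume that it has been done for $n$, and fix a type $j$. Call a level $n_0+n+1$ cell of type $j$ \emph{available} to an $(n+1,j)$-piece $P$ if it lies in the cell of some $(n,i)$-piece whose support meets the support of $P$. Consider $m$ of the $(n+1,j)$-pieces, and let $F$ be the union of their supports. For every $i$ we have $\mu_{n,i}(F)\ge\mu_{n+1,j}(F)\ge ma_{n+1,j}$. Hence $F$ meets the supports of at least $ma_{n+1,j}/a_{n,i}=mpq_i/q_j$ of the $(n,i)$-pieces. By \eqref{left}, the number of cells available to at least one of our $m$ pieces is at least
\[
\sum_i\frac{mpq_i}{q_j}A_{ij}=m.
\]
By Hall's theorem, the $(n+1,j)$-pieces can be given distinct available cells.

Label the cell of each piece by a point of its support. The hypotheses of Lemma~\ref{labels} hold with $l=1$ and $C=38$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
We may assume that $\diam Y\le1$. Let $\mu$ be lower $s$-regular. Let $\mathcal K_n$ be the set of $r^n$-components, and pick a point $y_K$ in each of them. The integral condition gives $\sum_np^n\#\mathcal K_n<\infty$, so the measures
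\[
\mu_n=\mu+\sum_{m\ge n}p^m\sum_{K\in\mathcal K_m}\delta_{y_K}
\]
are finite. Define $\mu_{n,i}$ by adding to $\mu_{n+1}$ a mass less than $a_{n,i}$ at $y_K$ for each $K\in\mathcal K_n$, so that $\mu_{n,i}(K)\in a_{n,i}\Z$. As $a_{n,i}\le p^n$, we have $\mu\le\mu_{n+1}\le\mu_{n,i}\le\mu_n$. Now apply Proposition~\ref{construct}.
\end{proof}

\section{From weights to measures}\label{sec:measure}

In this section, $b$ and $r$ are as in Definition~\ref{weight}, and $r^s=1/b$. We call a measure \emph{integral} if it gives every $r^n$-component a value in $b^{-n}\Z$, for all $n\ge0$. We denote the total mass of $\mu$ by $|\mu|$. If $S\subseteq Y$, then a $\rho$-component of $Y$ meets $S$ in a union of $\rho$-components of $S$. Thus an integral measure on $S$ is also integral as a measure on $Y$.

\begin{Lemma}\label{muS}
A finite metric space $S$ with $\diam S\le1$ carries an integral measure $\mu_S$ with $|\mu_S|=w(S)$ that is positive at every point. If $0<\rho\le1$ and $B(z,\rho)=\{z\}$, then
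\begin{equation}\label{atom}
\mu_S(\{z\})\ge\rho^s/b.
\end{equation}
\end{Lemma}
\begin{proof}
Set $a_0(S)=w(S)$. By \eqref{recursion}, we can successively choose integers $a_n(K)\ge w_n(K)$ for the $r^n$-components so that $\sum_{K'}a_{n+1}(K')=b\,a_n(K)$. The components are single points for large $n$, so $\mu_S(K)=b^{-n}a_n(K)$ defines a measure. For \eqref{atom}, take the least $n\ge0$ with $r^n\le\rho$. Then $\{z\}$ is an $r^n$-component and $b^{-n}\ge\rho^s/b$.
\end{proof}

The measure $\mu_S$ may be much too small on some balls. We will repair this by collapsing such a ball to its centre. The centre becomes an isolated point, so by \eqref{atom} it receives a large atom, and part of this atom can be used to pay for the deleted points.

Set $\eta=(1-2^{-s})4^{-s}/(2b)$. Choose $0<\tau\le1/8$ such that $16\tau/(1-r)\le\eta/2$, and also $\tau^{s-1}>16$ if $s<1$. Then choose $0<\eps\le\eta/2$ with $\eps<\tau^s/b$.

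\begin{Def}
A ball $B(y,R)$ of $S$ with $0<R\le1$ is \emph{light} if $\mu_S(B(y,R))\le\eps R^s$, while $\mu_S(B(z,\rho))\ge\eps\rho^s$ for all $z\in S$ and $\rho<R$.
\end{Def}

If $S$ has no light ball, then $\mu_S(B(z,\rho))\ge\eps\rho^s$ for all $z\in S$ and $\rho\le1$. Indeed, otherwise the infimum of the radii at which this fails is positive, and it is the radius of a light ball.

\begin{Lemma}\label{light}
Let $B(y,R)$ be a light ball of $S$, and let $N$ be the least integer with $r^N\le\tau R$. Then $s\ge1$, and there is a measure $\lambda$ on $B(y,R)$ such that:
\begin{enumerate}
\item $\lambda\ge\mu_S$ on $B(y,R/2)$;
\item $\lambda(K)\in b^{-n}\Z$ for every $n\ge N$ and every $r^n$-component $K$ of $S$;
\item $|\lambda|\le\eta R^s$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We only consider $r^n$-components with $n\ge N$. Any two of these are nested or disjoint. A component that meets $B(y,R/2)$ will be called \emph{short} if it is contained in $B(y,R)$, and \emph{long} otherwise.

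Let $K$ be a long $r^n$-component. It contains a chain with steps at most $r^n$ from $B(y,R/2)$ to the complement of $B(y,R)$. Hence, for each integer $j\ge0$ with $(4j+2)r^n\le R/2$, it contains a point $z_j$ with
\[
R/2+4jr^n\le d(y,z_j)\le R/2+(4j+1)r^n.
\]
Since $r^n\le R/8$, there are at least $R/(16r^n)$ such integers. The balls $B(z_j,r^n)$ are disjoint and lie in $K\cap B(y,R)$, so
\begin{equation}\label{long}
\mu_S(K\cap B(y,R))\ge\frac{R}{16r^n}\,\eps b^{-n}.
\end{equation}
Therefore, the number $L_n$ of long $r^n$-components satisfies $L_nb^{-n}\le16R^{s-1}r^n$, and
\begin{equation}\label{longsum}
\sum_{n\ge N}L_nb^{-n}\le\frac{16\tau}{1-r}R^s\le\frac\eta2R^s.
\end{equation}

The $r^N$-component of $y$ has measure at least $b^{-N}\ge\tau^sR^s/b>\eps R^s$, so it is long. Now \eqref{long} gives $(R/r^N)^{1-s}\le16$. By the choice of $\tau$, this is impossible if $s<1$.

Let $G$ be the union of all short components. Components are single points for large $n$, so $B(y,R/2)\subseteq G\subseteq B(y,R)$. A component that is not long is either contained in $G$ or disjoint from it. Indeed, a component missing $B(y,R/2)$ cannot contain a short one, so if it meets a short one then it lies inside it. Thus $\mu_S|_G$ has the required values on all components except possibly the long ones.

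We correct the long components in decreasing order of $n$. For a long $r^n$-component $K$, add a mass less than $b^{-n}$ at a point of $K\cap B(y,R/2)$ so that the measure of $K$ becomes a multiple of $b^{-n}$. The $r^{n+1}$-components already have the required values, so the added mass is a multiple of $b^{-n-1}$, and the conditions at finer scales are preserved. The components containing $K$ at coarser scales are long, so they will be corrected later. Let $\lambda$ be the resulting measure. By \eqref{longsum}, $|\lambda|\le\eps R^s+\eta R^s/2\le\eta R^s$.
\end{proof}

\begin{Prop}\label{finite}
There are $c>0$ and $t\in\N$, depending only on $b$ and $r$, with the following property. For every finite metric space $S$ with $\diam S\le1$, there are a subset $S'\subseteq S$ and a measure $\mu$ on $S$ such that $|\mu|=w(S')$, the measure $b^t\mu$ is integral, and $\mu(B(z,\rho))\ge c\rho^s$ for all $z\in S$ and $\rho\le1$. If $s<1$, then we can take $S'=S$.
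\end{Prop}
\begin{proof}
Let $S_0=S$. If $S_{i-1}$ has a light ball, choose one, with centre $y_i$ and radius $R_i$. Let $N_i$ and $\lambda_i$ be given by Lemma~\ref{light} applied to $S_{i-1}$, and set
\[
S_i=\big(S_{i-1}\setminus B(y_i,R_i/4)\big)\cup\{y_i\}.
\]
By \eqref{atom} and $\eps<8^{-s}/b$, every point of $S_{i-1}\cap B(y_i,R_i)$ has another point of $S_{i-1}$ within distance $R_i/8$. This has two consequences. First, $S_i\ne S_{i-1}$, so the process stops at a set $S'=S_T$ with no light ball. If $s<1$, then $T=0$ by Lemma~\ref{light}. Second, $y_i$ has no other point of $S_i$ within distance $R_i/4$, so
\begin{equation}\label{doubling}
R_j\ge2R_i\quad\text{whenever }i<j\le T\text{ and }y_i\in S_{j-1}\cap B(y_j,R_j).
\end{equation}

Set $\lambda_{T+1}=\mu_{S_T}$ and $R_{T+1}=4$. For $z\in S$, let $j(z)$ be the step at which $z$ is deleted, and let $j(z)=T+1$ if $z\in S_T$. Define
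\[
\mu=\lambda_{T+1}+\sum_{i=1}^T\sigma_i,\qquad\text{where }\sigma_i=\lambda_i-|\lambda_i|\delta_{y_i}.
\]
Clearly $\mu(S)=w(S')$. We claim that
\begin{equation}\label{half}
\mu\ge\frac12\sum_{i=1}^{T+1}\lambda_i.
\end{equation}
It is enough to check this at a point $z$ that is the centre of some step. Let $R$ be the largest radius of such a step. By \eqref{doubling}, the total mass subtracted at $z$ is at most
\[
\frac{\eta R^s}{1-2^{-s}}=\frac{(R/4)^s}{2b}.
\]
All these steps precede $j(z)$, so $z$ has no other point of $S_{j(z)-1}$ within distance $R/4$. By \eqref{atom} and Lemma~\ref{light}, $\lambda_{j(z)}(\{z\})\ge(R/4)^s/b$. This proves \eqref{half}.

Next, we estimate the measure of balls. For every $z\in S$,
\begin{equation}\label{smallballs}
\lambda_{j(z)}(B(z,\rho))\ge\eps\rho^s\quad\text{if }\rho\le R_{j(z)}/4.
\end{equation}
For $j(z)=T+1$, this holds because $S_T$ has no light ball. For $j=j(z)\le T$, it holds because $B(z,\rho)\subseteq B(y_j,R_j/2)$, where $\lambda_j\ge\mu_{S_{j-1}}$. Now let $z\in S$ and $\rho\le1$ be arbitrary. Start with $z_0=z$, and as long as $R_{j(z_m)}<\rho$, set $z_{m+1}=y_{j(z_m)}$. The indices $j(z_m)$ increase, so we stop at a point $z'$ with $R_{j(z')}\ge\rho$. The move from $z_m$ has length at most $R_{j(z_m)}/4<\rho/4$, and by \eqref{doubling} these bounds at least double from one move to the next. Hence $d(z,z')\le\rho/2$. By \eqref{half} and \eqref{smallballs},
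\[
\mu(B(z,\rho))\ge\mu(B(z',\rho/4))\ge\tfrac12\eps4^{-s}\rho^s.
\]

Finally, choose $t$ with $r^t\le\tau$, and let $K$ be an $r^n$-component of $S$. We have $\lambda_{T+1}(K)\in b^{-n}\Z$. If $r^n\ge R_i$, then $B(y_i,R_i)$ lies in a single $r^n$-component, so $\sigma_i(K)=0$. If $r^n<R_i$, then $n+t\ge N_i$. Both $S_{i-1}$ and $K\cap S_{i-1}$ are unions of $r^{n+t}$-components of $S_{i-1}$, so $|\lambda_i|$ and $\lambda_i(K)$ are in $b^{-n-t}\Z$. It follows that $\mu(K)\in b^{-n-t}\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$\ref{m.surj}\Rightarrow\ref{m.weight}$. Let $f\colon X\to Y$ be an $L$-Lipschitz surjection, and let $k\ge0$ be the least integer with $Lr^k\diam X\le1$. Since $L\diam X\ge1$, we have $b^k\le b(L\diam X)^s$. Let $S\subseteq Y$ be finite. For an $r^n$-component $K$ of $S$, let $a_n(K)\ge1$ be the number of level $n+k$ cells whose image meets $K$. The image of a level $n+k+1$ cell meets at most one $r^{n+1}$-component of $S$, so $\sum_{K'}a_{n+1}(K')\le b\,a_n(K)$. Downward induction on $n$ gives $w_n(K)\le a_n(K)$. Thus $W(Y)\le b^k\le b(L\diam X)^s$.

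$\ref{m.weight}\Rightarrow\ref{m.measure}$. Take finite sets $S_j\subseteq Y$ converging to $Y$, and let $\mu_j$ be the measures given by Proposition~\ref{finite}. Their masses are at most $W(Y)$, so we may assume that they converge weakly to a measure $\mu$. Since components are clopen, $b^t\mu$ is integral. Since balls are closed,
\[
\mu(B(y,\rho))\ge\limsup_j\mu_j(B(y,\rho))\ge c(\rho/2)^s
\]
for $\rho\le1$. After multiplying $\mu$ by an integer depending only on $b$ and $r$, we obtain \ref{m.measure} with $|\mu|=O(W(Y))$.

If $s<1$, then the same argument proves $\ref{m.seq}\Rightarrow\ref{m.measure}$, because in that case $|\mu_j|=w(S_j)$. The implication $\ref{m.weight}\Rightarrow\ref{m.seq}$ is trivial.

$\ref{m.measure}\Rightarrow\ref{m.surj}$. Apply Proposition~\ref{construct} with $\mu_{n,0}=\mu$ for all $n$, and with the least $n_0$ such that $b^{n_0}\ge|\mu|$. As $|\mu|\ge1$, the resulting Lipschitz constant is $O(|\mu|^{1/s})$. Together with the bounds above, this also proves the last statement of the theorem.
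\end{proof}

\section{Self-similar targets}\label{sec:targets}

Let $Y$ be generated by $\Psi=\{\psi_j\}$, and denote the ratio of $\psi_\omega$ by $\gamma_\omega$.

\begin{proof}[Proof of Corollary~\ref{connected}]
We may assume that $\diam Y=1$. By Theorem~\ref{few}, it suffices to find a lower $s$-regular measure on $Y$. The proof of $\ref{m.weight}\Rightarrow\ref{m.measure}$ in Theorem~\ref{main} does not involve $X$, so it is enough to bound $W(Y)$ for the parameters $b=2$ and $r=2^{-1/s}$, which we use in this proof only.

Let $S\subseteq Y$ be finite. Each rounding in \eqref{recursion} adds less than $1$, so
\[
w(S)\le\sum_{n\ge0}2^{-n}\kappa(S,r^n).
\]
The terms with $\kappa(S,r^n)=1$ contribute at most $2$. For any other $n$ and any $r^n$-component $K$ of $S$, connectedness gives a point $y_{n,K}\in Y$ at distance exactly $r^n/4$ from $K$, and hence from $S$. Points with the same $n$ are more than $r^n/2$ apart. Comparing distances to $S$ when the values of $n$ differ, we see that the balls $B(y_{n,K},(1-r)r^n/10)$ are pairwise disjoint. Each of them contains a set $\psi_\omega(Y)$ with $\gamma_\omega\ge c'r^n$, where $c'>0$ does not depend on $S$. Any finite family of two or more of these maps generates a dust-like subset of $Y$, whose dimension is at most $s$. Therefore $\sum\gamma_\omega^s\le1$, and $w(S)\le2+(c')^{-s}$.
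\end{proof}

In the next proof, commensurability is obtained by comparing a convergent density with a discrete set of possible values. This idea goes back to Falconer and Marsh \cite{FM}, and it is also used in \cite{G}.

\begin{proof}[Proof of Theorem~\ref{osc}]
Let $\lambda$ be the normalized restriction of $\Hs$ to $Y$. By the open set condition, it is the self-similar measure with weights $\gamma_j^s$, and $\lambda(B(y,\rho))$ is comparable to $\rho^s$ for $y\in Y$ and $\rho\le1$ \cite{H}. By Schief's theorem \cite{Sch}, there is an open set $U$ meeting $Y$ such that the sets $\psi_j(U)$ are disjoint subsets of $U$. Note that $Y\subseteq\overline U$.

First assume that $U$ contains no nonempty clopen subset of $Y$. Choose a nonempty word $v$ with $\psi_v(Y)\subseteq U$. A point whose coding contains $v$ lies in $U$. So the compact set $Z=Y\setminus U$ is contained in the attractor of the maps $\psi_\omega$ with $|\omega|=|v|$ and $\omega\ne v$, whose similarity dimension is some $s'<s$. Every $\rho$-component of $Y$ meets $Z$, hence $\kappa(Y,\rho)=O(\rho^{-s'})$. By Theorem~\ref{few}, $Y$ is a Lipschitz image of $X$. Every connected component is a decreasing intersection of $\rho$-components, so it also meets $Z$. Since $\lambda(Z)=0$, condition \ref{o.conn} holds. This proves the theorem in the first case.

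Now assume that $I\subseteq U$ is a nonempty clopen subset of $Y$, and write $I_\omega=\psi_\omega(I)$. Let $\delta'>0$ be smaller than the distances from $I$ to $Y\setminus I$ and to the complement of $U$. Since $Y\cap\psi_\omega(U)\subseteq\psi_\omega(Y)$, we have
\begin{equation}\label{island}
d(I_\omega,Y\setminus I_\omega)\ge\delta'\gamma_\omega.
\end{equation}
Choose $v$ with $\psi_v(Y)\subseteq I$. Almost every point has a coding in which $v$ occurs infinitely often, so it lies in arbitrarily small clopen sets $I_\omega$. Thus \ref{o.conn} fails, and we have to show that a Lipschitz surjection exists if and only if \ref{o.comm} holds.

Assume \ref{o.comm}. Let $O$ be the cyclic permutation of the coordinates of $\R^m$, and consider the maps $x\mapsto\gamma_jOx+je_1$. The point with coding $j_1j_2\dots$ has first coordinate $j_1+o(1)$, uniformly as $m\to\infty$. So for large $m$, the attractor $Y'$ is dust-like. It has dimension $s$, and it is a Lipschitz image of $X$ by Theorem~\ref{G}. The map $Y'\to Y$ that preserves codings is a Lipschitz surjection.

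Conversely, let $f\colon X\to Y$ be a Lipschitz surjection, and let $\mu=f_*\nu$. Let $n(\omega)$ be the least integer with $r^{n(\omega)}\le\gamma_\omega$. By \eqref{island} and Lemma~\ref{values}, there is a $k$ such that
\begin{equation}\label{islandvalues}
\mu(I_{\omega u})\in p^{n(\omega)+n(u)+k}\V\setminus\{0\}
\end{equation}
for all words $\omega$ and $u$. By the differentiation theorem for Radon measures \cite[Chapter 2]{M}, there are $y\in Y$ and $h\in[0,\infty)$ such that the total variation of $\mu-h\lambda$ on $B(y,\rho)$ is $o(\rho^s)$. Choose increasing prefixes $\omega_m$ of a coding of $y$ along which $\gamma_{\omega_m}^sp^{-n(\omega_m)}\in[1,1/p)$ converges. Since $\lambda(I_\omega)=\gamma_\omega^s\lambda(I)$, there is a constant $a\ge0$ such that
\[
p^{-n(\omega_m)}\mu(I_{\omega_mu})\to a\gamma_u^s
\]
for every word $u$. The set $\V\setminus\{0\}$ is closed, so \eqref{islandvalues} gives $a\gamma_u^sp^{-n(u)-k}\in\V\setminus\{0\}$. Hence $a>0$, and the bounded quantity $\gamma_u^sp^{-n(u)}$ takes finitely many values. Apply this to the words $u=jj\dots j$. Two of them give the same value, so a positive integer power of $\gamma_j$ is an integer power of $r$. This proves \ref{o.comm}.
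\end{proof}

\section{The logarithmic threshold}\label{sec:degree}

Both directions of Theorem~\ref{degree} depend on how finely a union of cells can be divided. Each $p^i$ is a rational combination of $1,p,\dots,p^{D-1}$. In this basis, the elements of $\V\cap[0,x]$ have coordinates of size $O(x)$ with a fixed common denominator. Therefore,
\begin{equation}\label{count}
\#(\V\cap[0,x])=O(x^D)\qquad\text{for }x\in\V\setminus\{0\}.
\end{equation}
In the other direction, we have the following standard transference estimate.

\begin{Lemma}\label{approx}
There is a constant $C_0$ such that for every $H\ge1$ and every row vector $\xv\in\R^\ell$, there is a $\zv\in\Z^\ell$ with
\[
\|\zv-\xv\|_\infty\le C_0H\qquad\text{and}\qquad|(\zv-\xv)\pv|\le C_0H^{1-D}.
\]
\end{Lemma}
\begin{proof}
Note that $D\le\ell$. For $a=(a_0,\dots,a_{D-1})\in\R^D$, write $a(p)=\sum_ia_ip^i$. The symmetric convex body
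\[
Q=\{a:|a(p)|\le H^{1-D},\ |a_i|\le H\text{ for }1\le i<D\}
\]
has volume $2^D$, and all coordinates of its points are $O(H)$. Let $a\in\Z^D\cap tQ$ be nonzero. The product of the conjugates of $a(p)$ is a nonzero rational number with bounded denominator, and it is $O\big(tH^{1-D}(tH)^{D-1}\big)=O(t^D)$. So the first successive minimum of $Q$ is bounded below independently of $H$. By Minkowski's second theorem \cite[Chapter VIII]{Ca}, the product of the successive minima is at most $1$, so they are all bounded above. Consequently, for some constant $C$, every translate of $CQ$ meets $\Z^D$.

Let $\zv'$ be an integer vector nearest to $\xv$, and let $\xi=(\xv-\zv')\pv=O(1)$. Take $a\in\Z^D$ in $(\xi,0,\dots,0)+CQ$, and add it to the first $D$ coordinates of $\zv'$.
\end{proof}

We use this lemma in place of the exact mass decomposition lemma of Xi and Xiong (see \cite[Lemma 5.1]{G}).

\begin{proof}[Proof of $\ref{d.alpha}\Rightarrow\ref{d.all}$ in Theorem~\ref{degree}]
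We may assume that $\diam Y\le1$. Fix $l$ such that $A^l$ has positive entries and $\rho:=r^l\le1/10$. Let $N_n\subseteq Y$ be a maximal set with mutual distances greater than $\rho^n$. Make the disjoint union of these sets into a tree by taking a nearest point of $N_n$ as the parent of each point of $N_{n+1}$. The set $N_0$ consists of a single point $v_0$.

Let $\pi_m\colon Y\to N_m$ be a Borel nearest point map. If $v\in N_n$, $m>n$ and $d(y,v)\le\rho^n/4$, then $\pi_m(y)$ is a descendant of $v$. Indeed, its ancestor in $N_{n+1}$ is within $\rho^{n+1}+\dots+\rho^m\le\rho^n/9$ of $y$, and so at distance less than $\rho^n/2$ from $v$. Let $t_v$ be the limit of $\mu(\{y:\pi_m(y)\text{ is a descendant of }v\})$ along a subsequence for which all these limits exist. Then $t_v$ is the sum of the values at the children of $v$, and $t_v\ge\mu(B(v,\rho^n/4))$. After multiplying $\mu$ by a constant, we have
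\[
t_v\ge H_np^{ln}\quad\text{for }v\in N_n,\qquad\text{where }H_n=M(n+1)^\alpha
\]
and $M$ is as large as we wish.

Choose $n_0$ with $2p^{n_0}t_{v_0}\le1$. For $v\in N_n$, we construct a union $E_v$ of level $n_0+ln$ cells such that $E_v$ is partitioned by the sets belonging to the children of $v$, and
\begin{equation}\label{budget}
\nu(E_v)\ge\beta_np^{n_0}t_v,\qquad\beta_n\ge1.
\end{equation}
Start with $E_{v_0}=X$ and $\beta_0=2$. Let $v\in N_{n-1}$ have children $v_1,\dots,v_J$, and put $\theta_j=t_{v_j}/t_v$. Let the row vector $\vv$ count the level $n_0+ln$ cells of each type in $E_v$. As $A^l$ is positive, every coordinate of $\vv$ is at least $c\,\vv\pv$, where $c>0$ depends only on $X$ and $l$. By \eqref{budget},
\[
\theta_j\vv\pv\ge\beta_{n-1}p^{-ln}t_{v_j}\ge H_n.
\]
For $0<j<J$, let $\zv_j$ be given by Lemma~\ref{approx} for $\xv=(\theta_1+\dots+\theta_j)\vv$ and $H=cH_n/(2C_0)$, which is at least $1$ for large $M$. Set $\zv_0=0$ and $\zv_J=\vv$. Each coordinate of $\zv_j-\zv_{j-1}$ is within $cH_n$ of the same coordinate of $\theta_j\vv$, so it is nonnegative. We can thus distribute the cells of $E_v$ among the sets $E_{v_j}$ according to these vectors. For a constant $C_1$ independent of $M$, we have
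\[
(\zv_j-\zv_{j-1})\pv\ge\theta_j\vv\pv-C_1H_n^{1-D}\ge(\beta_{n-1}-C_1H_n^{-D})\,p^{-ln}t_{v_j}.
\]
So we can take $\beta_n=\beta_{n-1}-C_1H_n^{-D}$. Since $\alpha D>1$, we have $\sum_nC_1H_n^{-D}\le1$ for large $M$, and \eqref{budget} holds at every step.

In particular, every $E_v$ is nonempty. Label its cells by $v$ and apply Lemma~\ref{labels}.
\end{proof}

\begin{proof}[Proof of $\ref{d.all}\Rightarrow\ref{d.alpha}$ in Theorem~\ref{degree}]
It is enough to give a counterexample to \ref{d.all} for $\alpha=1/D$. Let $h(\rho)=\rho^s\log^{1/D}(1/\rho)$, and fix $\rho_0<1$ such that $h$ is increasing on $(0,\rho_0]$. For every binary word $v$, we will choose $\theta_{v,0},\theta_{v,1}\in[1/3,2/3]$ with sum $1$. Set
\[
t_\emptyset=h(\rho_0),\qquad t_{vi}=\theta_{v,i}t_v,\qquad\rho_v=h^{-1}(t_v).
\]
Let $Y=\{0,1\}^\N$, where two sequences with longest common prefix $v$ have distance $\rho_v$. This is a compact ultrametric space. The measure $\mu$ that gives mass $3t_v$ to the cylinder $Y_v$ satisfies $\mu(B(y,\rho))\ge h(\rho)$ for $\rho\le\rho_0$.

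Let $n_v$ be the least integer with $r^{n_v}\le\rho_v$. Since $t_v\ge3^{-|v|}t_\emptyset$, we have $n_v=O(|v|+1)$, and hence
\begin{equation}\label{tv}
(t_vp^{-n_v})^D=O(|v|+1),
\end{equation}
uniformly in the choices. If $f\colon X\to Y$ is a Lipschitz surjection and $m_v=\nu(f^{-1}(Y_v))$, then by Lemma~\ref{values} there is a $k\ge1$ such that
\begin{equation}\label{stage}
m_\emptyset=1,\qquad m_v=m_{v0}+m_{v1},\qquad m_{vi}\in p^{n_v+k}\V\setminus\{0\}
\end{equation}
for all $v$ and $i$. We make the choices in stages. Stage $k$ involves finitely many words, and it ensures that \eqref{stage} has no solution for this $k$.

Suppose that the earlier stages have fixed $\theta_{v,i}$ exactly for $|v|<N$. We define auxiliary numbers $u_v\in p^{n_v+k}\V$, starting with $u_v=1$ for $|v|=N$. If $u_v=0$, then put $\theta_{v,i}=1/2$ and $u_{vi}=0$. Otherwise, let $F=p^{n_v+k}\V\cap[0,u_v]$ and $\beta_v=u_v/t_v$. By \eqref{count} and \eqref{tv},
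\[
\#F\le C_k\beta_v^D(|v|+1).
\]
Choose $\theta_{v,0}$ so that both $\theta_{v,0}u_v$ and $\theta_{v,1}u_v$ have distance at least $u_v/(20\#F)$ from $F$. This is possible because the excluded values of $\theta_{v,0}$ have Lebesgue measure at most $1/5$. Let $u_{vi}$ be the largest element of $F$ not exceeding $\theta_{v,i}u_v$. Then $\beta_{vi}:=u_{vi}/t_{vi}\le(1-1/(20\#F))\beta_v$, so
\[
\beta_{vi}^D\le\beta_v^D-\frac{1}{20C_k(|v|+1)}.
\]
The harmonic series diverges, so there is an $N'>N$ such that $u_v=0$ whenever $|v|=N'$. We end the stage there.

Suppose that \eqref{stage} has a solution. Then $m_v\le u_v$ for $|v|=N$. If $N\le|v|<N'$ and $m_v\le u_v$, then $u_v>0$ and $m_{vi}\le\theta_{v,i}u_v$ for some $i$. For this $i$ we have $m_{vi}\in F$, so $m_{vi}\le u_{vi}$. Continuing, we reach a word of length $N'$ with $m_v=0$, a contradiction. Hence $Y$ is not a Lipschitz image of $X$.
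\end{proof}

\end{document}
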